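\documentclass[a4paper,11pt]{amsart}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sW}{\mathcal{W}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\VectCon}{\mathbf{VectCon}}
\newcommand{\Rep}{\mathbf{Rep}^{\mathrm{fd}}_{\mathrm{sm}}}

\newtheorem{thm}{Theorem}[section]
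\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Finite Equivariant Bundles on Drinfeld Symmetric Spaces]{A Short Proof of the Classification of Finite \\ Equivariant Bundles on Drinfeld Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Drinfeld tower, finite bundles, connections, \'etale coverings.}

\begin{document}

\begin{abstract}
Let $F$ be a finite extension of $\bQ_p$ and $D$ the central division algebra over $F$ of invariant $1/n$. Taylor proved that the Drinfeld tower identifies the finite dimensional smooth representations of $D^\times$ with those $\GL_n(F)$-equivariant vector bundles with connection on the Drinfeld symmetric space which become finite on restriction to $\det^{-1}(\OO_F^\times)$.

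We give a short proof which works directly over the given ground field. Tannaka duality is replaced by a linear recurrence. The only deep input is that the tower at infinite level is a $\GL_n(F)$-torsor over projective space.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a finite extension $F$ of $\bQ_p$, an integer $n \geq 1$, and a complete extension $K$ of the completed maximal unramified extension $\breve{F}$ of $F$. Let $D$ be the central division algebra over $F$ of invariant $1/n$, with maximal order $\OO_D$ and uniformiser $\Pi$, and put
\[
G = \GL_n(F), \qquad G^0 = \{g \in G \mid \det(g) \in \OO_F^\times\}, \qquad U_m = 1 + \Pi^m\OO_D \quad (m \geq 1).
\]
Removing the $F$-rational hyperplanes from $\bP^{n-1}_K$ leaves the Drinfeld symmetric space $\Omega$. Above it lies the \emph{Drinfeld tower} \cite{DRI,RZ}
\[
\Omega \leftarrow \sM_1 \leftarrow \sM_2 \leftarrow \cdots,
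\]
in which $f_m \colon \sM_m \to \Omega$ is a $G$-equivariant \'etale torsor under the discrete group $D^\times/U_m$. A finite dimensional smooth $K$-representation $V$ of $D^\times$ is trivial on some $U_m$. It therefore defines a $G$-equivariant vector bundle with integrable connection $\Hom_{D^\times}(V, f_{m,*}\OO_{\sM_m})$ on $\Omega$, which does not depend on $m$.

The purpose of this paper is to give a short proof of the following theorem of Taylor. A bundle is called \emph{finite} if its tensor powers satisfy a non-trivial linear relation (Definition \ref{def:finite}).

\begin{theoremA}[{\cite[Thm.\ A]{TAY}}]
The contravariant functor
\[
\Rep(D^\times) \to \VectCon^{G}(\Omega), \qquad V \mapsto \Hom_{D^\times}(V, f_{m,*}\OO_{\sM_m}) \quad (m \gg 0),
\]
is a fully faithful exact monoidal functor. An object lies in its essential image if and only if it is finite in $\VectCon^{G^0}(\Omega)$, and in that case so do all of its sub-quotients.
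\end{theoremA}

The part of $\sM_m$ of height zero is a finite Galois covering $\sN_m$ of $\Omega$, stable under $G^0 \times \OO_D^\times$. The same argument proves the companion result for these coverings.

\begin{theoremB}[{\cite[Thm.\ B]{TAY}}]
The contravariant functor
\[
\Rep(\OO_D^\times) \to \VectCon^{G^0}(\Omega), \qquad V \mapsto \Hom_{\OO_D^\times}(V, f_{m,*}\OO_{\sN_m}) \quad (m \gg 0),
\]
is a fully faithful exact monoidal functor. An object lies in its essential image if and only if it is finite, and in that case so do all of its sub-quotients.
\end{theoremB}

\subsection*{Earlier Work}

Kohlhaase \cite{KOH} embedded the smooth representations of $D^\times$ fully faithfully in the equivariant vector bundles on $\Omega$. For $n = 2$, Ardakov and Wadsley \cite{AW} classified the torsion $G^0$-equivariant line bundles with connection. Theorems A and B were proved in \cite{TAY}, and the sequel \cite{TAY2} adapts the method to bundles without connection.

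In \cite{TAY}, full faithfulness comes from a study of the sheaf of constant functions, together with Kohlhaase's results on the connectedness of $\sN_m$ and on the field of constants in $\OO(\sN_m)$. The essential image is found in four stages. Over an algebraically closed field, Tannaka duality attaches a covering to a finite bundle, as in the work of Nori \cite{NORI}, Esnault and Hai \cite{EH}, and Biswas and O'Sullivan \cite{BOS}. This covering is induced from $G^0$ to $G$, so that the factorisation theorem of Scholze and Weinstein \cite[Thm.\ 7.3.1]{SW} applies. The conclusion is then brought down to $K$ by a base change theorem for spaces of homomorphisms. Finally, an action of $\Pi$ is constructed in order to pass from Theorem B to Theorem A.

\subsection*{Method of Proof}

We keep Taylor's idea of passing from bundles to coverings, and carry it out in three short steps. Write $\sB_m = f_{m,*}\OO_{\sN_m}$.

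\begin{enumerate}
\item \emph{A finite bundle $\sV$ embeds in an \'etale algebra} (Theorem \ref{thm:finite}). We divide $\Sym \sV$ by the largest invariant ideal which vanishes at a chosen point, imitating the construction of Picard-Vessiot rings \cite[Ch.\ 1]{PS}. The relation between the tensor powers of $\sV$ becomes a linear recurrence, which forces the quotient to have finite rank. The trace form then shows that it is \'etale. This needs neither Tannaka duality nor the Krull-Schmidt theorem. It also works over $K$ itself, so there is nothing to bring down from an algebraically closed field.

\item \emph{A $G^0$-equivariant \'etale algebra on $\Omega$ embeds in some $\sB_m^{\oplus r}$} (Proposition \ref{prop:coverings}). We descend to $\bP^{n-1}$, which is simply connected. This is the idea with which Scholze and Weinstein prove their factorisation theorem \cite[\S 7.3]{SW}. We run the argument instead of quoting the theorem, because it then applies directly to $G^0$ and to $K$. Moreover, the connectedness of $\bP^{n-1}$ replaces all of the input from \cite{KOH}.

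\item \emph{The essential image consists of the objects which embed $G^0$-equivariantly in some $\sB_m^{\oplus r}$} (Proposition \ref{prop:criterion}). As in \cite[\S 4]{TAY}, and in Fontaine's formalism of admissible representations \cite{FON}, we use a functor of solutions. Everything we need about it follows by evaluating at one point. The solutions of a $G$-equivariant bundle carry an action of $D^\times$ but depend only on its $G^0$-structure, so Theorem A takes no more work than Theorem B.
\end{enumerate}

The one deep result that we quote is Theorem \ref{thm:towers}, the isomorphism between the Drinfeld and Lubin-Tate towers combined with the Gross-Hopkins period map. The proof in \cite{TAY} rests on it too, through \cite[Thm.\ 7.3.1]{SW}. The other results we quote are standard and are stated where they are needed. No result of \cite{TAY}, \cite{TAY2} or \cite{KOH} is used. We do not treat the additional results of \cite{TAY}, such as those on $\SL_1(D)$.

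\subsection*{Outline of the Paper}

Section \ref{sect:prelim} fixes definitions and recalls standard facts. Section \ref{sect:finite} contains step (1). Section \ref{sect:tower} contains steps (2) and (3), and ends with the proof of Theorems A and B. The group actions in these theorems are not assumed to be continuous, whereas descent requires continuity. Appendix \ref{sect:continuity} shows by a pigeonhole argument that it is automatic.

\section{Preliminary Notions}\label{sect:prelim}

In this section $X$ is a smooth rigid space over $K$, and $\Gamma$ is a group acting on $X$ by $K$-automorphisms. Coverings are not assumed to be connected.

\subsection{Equivariant Vector Bundles with Connection}

An object of $\VectCon^\Gamma(X)$ is a $\Gamma$-equivariant vector bundle on $X$ with a $\Gamma$-invariant integrable connection. Here $\Gamma$ is regarded as an abstract group. Morphisms are the $\OO_X$-linear maps which are equivariant and horizontal, and we write $\Hom_{\Gamma,\nabla}$ for the space of such maps. Tensor products, symmetric powers and duals are formed as usual.

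\begin{defn}\label{def:finite}
For $P = \sum_i p_i T^i \in \bZ_{\geq 0}[T]$, put $P(\sV) = \bigoplus_i (\sV^{\otimes i})^{\oplus p_i}$. An object $\sV$ of $\VectCon^\Gamma(X)$ is \emph{finite} if $P(\sV) \cong Q(\sV)$ for two distinct polynomials $P, Q \in \bZ_{\geq 0}[T]$.
\end{defn}

In characteristic zero, a coherent module with an integrable connection is locally free: apply \cite[Prop.\ 8.9]{KATZ} to the completed local rings. So the kernel, image and cokernel of a morphism are again vector bundles. This gives the following lemma.

\begin{lemma}\label{lem:fibre}
The category $\VectCon^\Gamma(X)$ is abelian, and a morphism has constant rank on each connected component of $X$. If $X$ is connected and $z \in X(K)$, then the fibre at $z$ is an exact faithful monoidal functor $\omega$ to $K$-vector spaces. In particular, injectivity, surjectivity and exactness may then be tested after applying $\omega$. \qed
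\end{lemma}

\subsection{\'Etale Algebras}\label{sect:etale}

By a \emph{$\Gamma$-equivariant \'etale algebra} we mean a sheaf $\sA = h_*\OO_Z$, where $h \colon Z \to X$ is a $\Gamma$-equivariant finite \'etale covering. Equivalently, $\sA$ is a $\Gamma$-equivariant commutative $\OO_X$-algebra which is locally free of finite rank and whose trace form $\sA \to \sA^*$ is an isomorphism.

Derivations extend uniquely along \'etale maps. Hence $\sA$ has exactly one connection for which its multiplication is horizontal, and this makes $\sA$ an object of $\VectCon^\Gamma(X)$. For the same reason, every $\OO_X$-algebra homomorphism between \'etale algebras is horizontal.

\subsection{Descent Along Torsors}\label{sect:descent}

Suppose now that $\Gamma$ is locally profinite. Its action is \emph{continuous} if $X$ is covered by affinoids $\Sp(B)$, each stable under an open subgroup $\Gamma_0$ for which $\Gamma_0 \times B \to B$ is continuous. Every affinoid open subset then has this property \cite[Def.\ 2.1, Lem.\ 2.2]{SCH}.

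To form inverse limits we regard rigid spaces as diamonds \cite{BERK}. A continuous action of $\Gamma$ induces, functorially, an action of the sheaf of groups $\underline{\Gamma}$ on the diamond of $X$. It is given locally by the orbit map $B \to C^0(\Gamma_0, B)$. Torsors are taken in the pro-\'etale topology, and we need only the following standard fact about them.

\begin{lemma}\label{lem:descent}
Let $Y$ be a rigid space over $K$ and $\widetilde{Y} \to Y$ a $\underline{\Gamma}$-torsor. Then pullback is an equivalence from finite \'etale coverings of $Y$ to $\underline{\Gamma}$-equivariant finite \'etale coverings of $\widetilde{Y}$. It identifies the clopen subspaces of $Y$ with the $\Gamma$-stable clopen subspaces of $\widetilde{Y}$.
\end{lemma}

\begin{proof}
Pullback and $\widetilde{Z} \mapsto \widetilde{Z}/\underline{\Gamma}$ are inverse equivalences between sheaves over $Y$ and equivariant sheaves over $\widetilde{Y}$. A morphism of sheaves is finite \'etale if it becomes so on a cover of the target \cite[Prop.\ 10.11]{ECD}, and a rigid space has the same finite \'etale coverings as its diamond \cite[Lem.\ 15.6]{ECD}; see also \cite[Lectures 9, 10]{BERK}. Finally, an open subspace which is stable under $\Gamma$ is stable under $\underline{\Gamma}$, as this may be tested on geometric points.
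\end{proof}

\section{Finite Bundles and \'Etale Algebras}\label{sect:finite}

In this section $X$ is a smooth connected rigid space over $K$ with an action of an abstract group $\Gamma$. We assume that $X$ has a $K$-rational point, and write $\omega$ for the fibre functor at this point.

\begin{thm}\label{thm:finite}
Every finite object $\sV$ of $\VectCon^\Gamma(X)$ is a sub-object of a $\Gamma$-equivariant \'etale algebra.
\end{thm}

\begin{proof}
Let $\lambda \colon \omega(\sV) \to K$ be a linear form. We construct an equivariant \'etale algebra $\sA$ and a morphism $\sV \to \sA$ such that $\lambda$ factors through $\omega(\sV) \to \omega(\sA)$. This is enough: as $\lambda$ runs through a basis, the map from $\sV$ to the product of the resulting algebras is injective by Lemma \ref{lem:fibre}.

\emph{Construction.} Put $\sS_j = \bigoplus_{k \leq j} \Sym^k \sV$, and extend $\lambda$ to an algebra homomorphism $\varepsilon \colon \Sym \omega(\sV) \to K$. Call a sub-object \emph{null} if $\varepsilon$ vanishes on its fibre. The sum of two null sub-objects is null, so a null sub-object $\sI_j \subset \sS_j$ of maximal rank contains all the others. It follows that $\sI_j = \sS_j \cap \sI_{j+1}$ and, because $\varepsilon$ is multiplicative, that $\sS_i \cdot \sI_j \subset \sI_{i+j}$. The quotients $\sA_j = \sS_j/\sI_j$ therefore form an increasing chain, whose union $\sA$ is a commutative algebra.

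The map $\varepsilon$ passes to each $\omega(\sA_j)$, and its composition with $\omega(\sV) \to \omega(\sA_1)$ is $\lambda$. By construction,
\begin{equation}\label{eqn:null}
\text{the only null sub-object of $\sA_j$ is $0$.}
\end{equation}

\emph{The algebra $\sA$ has finite rank.} For any object $\sW$, the map
\[
\Hom_{\Gamma,\nabla}(\sW, \sA_j) \to \omega(\sW)^*, \qquad \phi \mapsto \varepsilon \circ \omega(\phi),
\]
is injective, by \eqref{eqn:null} applied to the image of $\phi$. So the integers
\[
a_j(k) = \dim_K \Hom_{\Gamma,\nabla}(\sV^{\otimes k}, \sA_j)
\]
are at most $\rank(\sV^{\otimes k})$. For fixed $k$ they are non-decreasing in $j$, and hence eventually constant.

Now let $P(\sV) \cong Q(\sV)$, where $P - Q = c_0 + c_1T + \cdots + c_dT^d$ and $c_d \neq 0$. Tensoring with $\sV^{\otimes k}$ and taking morphisms to $\sA_j$ gives
\[
c_0\, a_j(k) + c_1\, a_j(k+1) + \cdots + c_d\, a_j(k+d) = 0 \qquad (j, k \geq 0).
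\]
Choose $J \geq 1$ such that $a_j(k) = a_J(k)$ whenever $j \geq J$ and $k < d$. The recurrence does not depend on $j$, so this equality holds for all $k$. Thus for $j \geq J$, every morphism $\sV^{\otimes k} \to \sA_j$ lands in $\sA_J$. But $\sA_j$ is a quotient of $\bigoplus_{k \leq j} \sV^{\otimes k}$, so $\sA_j = \sA_J$. Hence $\sA = \sA_J$ is a commutative algebra in $\VectCon^\Gamma(X)$.

\emph{The algebra $\sA$ is \'etale.} The multiplication of $\sA$ is equivariant and horizontal, and therefore so is the trace form $\sA \to \sA^*$. Let $\sJ$ be its kernel. If $a \in \omega(\sJ)$, then every positive power of $a$ has trace zero on the finite $K$-algebra $\omega(\sA)$. As $K$ has characteristic zero, $a$ is nilpotent, and so $\varepsilon(a) = 0$. By \eqref{eqn:null}, $\sJ = 0$. The trace form is thus an injection between objects of equal rank, and is an isomorphism by Lemma \ref{lem:fibre}. Hence $\sA$ is \'etale, and its connection is that of Section \ref{sect:etale} by uniqueness.
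\end{proof}

\section{The Drinfeld Tower}\label{sect:tower}

\subsection{Structure of the Tower}\label{sect:structure}

The space $\Omega$ is smooth and connected. It has a $K$-rational point, because $K$ contains $n$ elements which are linearly independent over $F$. We fix such a point $z$ and write $\omega$ for the fibre functor at $z$.

We recall the following from the construction of the tower \cite{DRI}, \cite[Ch.\ 3, 5]{RZ}. The group $G$ acts continuously on $\Omega$ and on $\sM_m$, and commutes with $D^\times$. The height of the universal quasi-isogeny gives a decomposition
\[
\sM_m = \bigsqcup_{i \in \bZ} \sM_m^i, \qquad \sN_m = \sM_m^0.
\]
The groups $G$ and $D^\times$ permute the pieces through their infinite cyclic quotients $G/G^0$ and $D^\times/\OO_D^\times$, each of which acts simply transitively by translations of $\bZ$. The map $\sN_m \to \Omega$ is a finite \'etale Galois covering with group $\OO_D^\times/U_m$. In particular, $\sB_m = f_{m,*}\OO_{\sN_m}$ is a $G^0$-equivariant \'etale algebra.

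Let $\sM_\infty = \varprojlim_m \sM_m$ and $\sN_\infty = \varprojlim_m \sN_m$, so that $\sN_\infty \to \sN_m$ is a $\underline{U_m}$-torsor.

\begin{thm}[Faltings, Fargues, Gross-Hopkins]\label{thm:towers}
There is a morphism $\sM_\infty \to \bP^{n-1}_K$ over $K$ which is a $\underline{G}$-torsor.
\end{thm}

Indeed, over $\breve{F}$ the space $\sM_\infty$ is equivariantly isomorphic to the Lubin-Tate space at infinite level. This is due to Faltings and Fargues \cite{FAL,FGL}, and in the present form is \cite[Thm.\ E]{SW}. The period morphism of the latter space is a $\underline{G}$-torsor over its image \cite[Lectures 23, 24]{BERK}, and this image is all of $\bP^{n-1}$ \cite{HG}. The statement over $K$ follows by base change. Note that $G$ acts trivially on this projective space, which is not the one containing $\Omega$.

\subsection{Equivariant Coverings}

For a finite extension $E$ of $K$, a subscript $E$ denotes base change to $E$.

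\begin{prop}\label{prop:coverings}
\leavevmode
\begin{enumerate}
\item For every $m \geq 1$ and every finite extension $E/K$, the group $G^0$ acts transitively on the connected components of $\sN_{m,E}$.
\item Every $G^0$-equivariant \'etale algebra $\sA$ on $\Omega$ embeds, as an object of $\VectCon^{G^0}(\Omega)$, in $\sB_m^{\oplus r}$ for some $m$ and $r$.
\end{enumerate}
\end{prop}

\begin{proof}
The space $\sN_\infty$ is a fibre of the equivariant map $\sM_\infty \to \bZ \cong G/G^0$. By Theorem \ref{thm:towers}, $\sN_{\infty,E} \to \bP^{n-1}_E$ is therefore a $\underline{G^0}$-torsor. Since $\bP^{n-1}_E$ is connected, Lemma \ref{lem:descent} shows that $\sN_{\infty,E}$ has no proper non-empty $G^0$-stable clopen subspace. As $\sN_{\infty,E}$ surjects onto $\sN_{m,E}$, this proves (1).

For (2), let $Z \to \Omega$ be the covering defined by $\sA$, and let $e$ be its degree. The action of $G^0$ on $Z$ is continuous by Lemma \ref{lem:continuity}. By Lemma \ref{lem:descent}, the covering $Z \times_\Omega \sN_\infty$ of $\sN_\infty$, with its diagonal action, is the pullback of a finite \'etale covering of $\bP^{n-1}_K$. Any such covering splits over a finite extension $E$ of $K$, by rigid GAGA and the simple connectedness of projective space over an algebraically closed field \cite[Exp.\ XI, Prop.\ 1.1]{SGA}. Thus
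\[
Z \times_\Omega \sN_{\infty,E} = W_1 \sqcup \cdots \sqcup W_e,
\]
where each $W_i$ is $G^0$-stable and maps isomorphically to $\sN_{\infty,E}$.

By the first paragraph, the $W_i$ are exactly the minimal non-empty $G^0$-stable clopen subspaces. The group $\OO_D^\times$ acts on the second factor and commutes with $G^0$, so it permutes the $W_i$. Every $e!$-th power in $\OO_D^\times$ induces the trivial permutation, and $U_m$ consists of such powers when $m$ is large. For such $m$, Lemma \ref{lem:descent} shows that the $W_i$ descend to a decomposition of $Z \times_\Omega \sN_{m,E}$. Its pieces are $G^0$-stable and of degree one over $\sN_{m,E}$. We obtain $G^0$-equivariant homomorphisms of $\OO_\Omega$-algebras
\[
\sA \hookrightarrow \sA \otimes_{\OO_\Omega} \sB_m \otimes_K E \cong (\sB_m \otimes_K E)^{e}.
\]
These are horizontal by Section \ref{sect:etale}, and as an object of $\VectCon^{G^0}(\Omega)$ the last term is a sum of $e[E:K]$ copies of $\sB_m$.
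\end{proof}

\subsection{The Solution Functor}

We treat Theorems A and B together. Fix $m \geq 1$, and let $(\Gamma, H, \sR_m)$ be one of the following triples:
\begin{enumerate}
\item[\textbf{(A)}] $\Gamma = G$, $H = D^\times$ and $\sR_m = f_{m,*}\OO_{\sM_m}$;
\item[\textbf{(B)}] $\Gamma = G^0$, $H = \OO_D^\times$ and $\sR_m = \sB_m$.
\end{enumerate}
In each case $\sR_m$ is a $\Gamma$-equivariant $\OO_\Omega$-algebra with a connection and a commuting action of $H/U_m$. For a finite dimensional representation $V$ of $H/U_m$ and an object $\sV$ of $\VectCon^\Gamma(\Omega)$, put
\[
\Phi(V) = \Hom_H(V, \sR_m), \qquad \Sol(\sV) = \Hom_{\Gamma,\nabla}(\sV, \sR_m).
\]
Then $\Phi$ is the functor of Theorem A or B, and $\Sol(\sV)$ is a representation of $H/U_m$.

Composition with the projection $\sR_m \to \sB_m$ gives identifications
\begin{equation}\label{eqn:frobenius}
\Phi(V) = \Hom_{\OO_D^\times}(V, \sB_m), \qquad \Sol(\sV) = \Hom_{G^0,\nabla}(\sV, \sB_m).
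\end{equation}
In case (B) there is nothing to prove, and in case (A) this is Frobenius reciprocity. Indeed, $\sR_m = \prod_i f_{m,*}\OO_{\sM_m^i}$, and $D^\times$ and $G$ each permute the factors transitively, with stabilisers $\OO_D^\times$ and $G^0$. So an equivariant map to $\sR_m$ is determined by its component in $\sB_m$, and this component may be any map which is equivariant for the stabiliser. As $\OO_D^\times/U_m$ is finite, \eqref{eqn:frobenius} exhibits $\Phi(V)$, with its $G^0$-action and connection, as a direct summand of $\sB_m^{\oplus \dim V}$.

There is a natural bijection
\begin{equation}\label{eqn:adjunction}
\Hom_{\Gamma,\nabla}(\sV, \Phi(V)) = \Hom_H(V, \Sol(\sV)),
\end{equation}
since both sides consist of the horizontal $(H \times \Gamma)$-equivariant $\OO_\Omega$-linear maps $V \otimes_K \sV \to \sR_m$.

Choose a finite extension $E/K$ and a point $x \in \sN_m(E)$ above $z$.

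\begin{lemma}\label{lem:evaluation}
Evaluation of functions at $x$ defines
\begin{enumerate}
\item a natural isomorphism $E \otimes_K \omega(\Phi(V)) \xrightarrow{\sim} \Hom_K(V, E)$,
\item a natural injection $E \otimes_K \Sol(\sV) \hookrightarrow \Hom_K(\omega(\sV), E)$.
\end{enumerate}
In particular, $\Sol(\sV)$ is finite dimensional.
\end{lemma}

\begin{proof}
We use \eqref{eqn:frobenius}. The fibre of $\sN_{m,E}$ above $z$ is the free orbit of $x$ under $\OO_D^\times/U_m$, and $E \otimes_K \omega(\sB_m)$ is the space of $E$-valued functions on this orbit. Invariants under a finite group commute with taking fibres, so $E \otimes_K \omega(\Phi(V))$ is the space of equivariant maps from $V$ to these functions. Evaluation at $x$ identifies such maps with linear maps $V \to E$. This proves (1).

An element of $E \otimes_K \Sol(\sV)$ is a $G^0$-equivariant horizontal map $s \colon f_m^*\sV \to \OO$ on $\sN_{m,E}$, and its image under the map in (2) is the fibre of $s$ at $x$. If this is zero, then $s$ vanishes on the connected component of $x$ by Lemma \ref{lem:fibre}. It then vanishes everywhere by Proposition \ref{prop:coverings}(1).
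\end{proof}

\begin{prop}\label{prop:criterion}
On finite dimensional representations of $H/U_m$, the functor $\Phi$ is exact, monoidal and fully faithful. Its essential image consists of the objects of $\VectCon^\Gamma(\Omega)$ whose restriction to $G^0$ embeds in $\sB_m^{\oplus r}$ for some $r$.
\end{prop}

\begin{proof}
Exactness follows from Lemma \ref{lem:evaluation}(1) and Lemma \ref{lem:fibre}. The unit and the multiplication of $\sR_m$ define morphisms $\OO_\Omega \to \Phi(K)$ and $\Phi(V) \otimes \Phi(W) \to \Phi(V \otimes W)$, compatible with associativity and symmetry. Under Lemma \ref{lem:evaluation}(1) their fibres become the usual isomorphisms for dual vector spaces. So they are isomorphisms, and $\Phi$ is monoidal.

Now consider the two evaluation maps
\[
\alpha_V \colon V \to \Sol(\Phi(V)), \qquad \beta_{\sV} \colon \sV \to \Phi(\Sol(\sV)).
\]
The composition
\[
E \otimes_K V \xrightarrow{\alpha_V} E \otimes_K \Sol(\Phi(V)) \hookrightarrow \Hom_K(\omega(\Phi(V)), E)
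\]
is the transpose of the isomorphism of Lemma \ref{lem:evaluation}(1). Hence $\alpha_V$ is an isomorphism. Under \eqref{eqn:adjunction}, the map $\Hom_H(W, V) \to \Hom_{\Gamma,\nabla}(\Phi(V), \Phi(W))$ is composition with $\alpha_V$, so $\Phi$ is fully faithful.

Similarly, the composition
\[
E \otimes_K \omega(\sV) \xrightarrow{\beta_{\sV}} E \otimes_K \omega(\Phi(\Sol(\sV))) \xrightarrow{\sim} \Hom_K(\Sol(\sV), E)
\]
is the transpose of the injection of Lemma \ref{lem:evaluation}(2). Hence $\beta_{\sV}$ is always surjective. By \eqref{eqn:frobenius}, its kernel is the intersection of the kernels of all elements of $\Hom_{G^0,\nabla}(\sV, \sB_m)$. So if the restriction of $\sV$ to $G^0$ embeds in $\sB_m^{\oplus r}$, then $\beta_{\sV}$ is an isomorphism. Conversely, we saw above that the restriction of $\Phi(V)$ embeds in $\sB_m^{\oplus \dim V}$.
\end{proof}

\subsection{The Essential Image}

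\begin{proof}[Proof of Theorems A and B]
Any finite collection of objects of $\Rep(H)$ is trivial on a common $U_m$. So $\Phi$ is exact, monoidal and fully faithful by Proposition \ref{prop:criterion}. The criterion in that proposition passes to sub-objects. By fullness, every sub-object of $\Phi(V)$ is therefore the image of $\Phi(u)$ for some $u \colon V \to W$. By exactness, the corresponding quotient is $\Phi(\ker u)$. Hence the essential image is closed under sub-quotients.

Let $V$ be a finite dimensional representation of $H/U_m$. The representation ring of the finite group $\OO_D^\times/U_m$ has finite rank over $\bZ$, so the classes of the tensor powers of $V$ are linearly dependent in it. By Maschke's theorem, $P(V) \cong Q(V)$ as representations of $\OO_D^\times$ for some distinct $P, Q \in \bZ_{\geq 0}[T]$. Applying the monoidal functor of case (B) and using \eqref{eqn:frobenius}, we see that $\Phi(V)$ is finite in $\VectCon^{G^0}(\Omega)$.

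Conversely, suppose that $\sV \in \VectCon^\Gamma(\Omega)$ is finite in $\VectCon^{G^0}(\Omega)$. Theorem \ref{thm:finite} and Proposition \ref{prop:coverings}(2) give embeddings
\[
\sV \hookrightarrow \sA \hookrightarrow \sB_m^{\oplus r}
\]
in $\VectCon^{G^0}(\Omega)$. By Proposition \ref{prop:criterion}, $\sV$ lies in the essential image of $\Phi$.
\end{proof}

\appendix

\section{Automatic Continuity}\label{sect:continuity}

For Galois coverings, the next lemma is a case of a result in \cite[App.\ A]{TAY}. The proof there takes logarithms of automorphisms and uses the theorem of Nikolov and Segal on subgroups of finite index. Here we need only that a polynomial has finitely many roots.

\begin{lemma}\label{lem:continuity}
Let $Z \to \Omega$ be a finite \'etale covering. Any action of the abstract group $G^0$ on $Z$ which lifts its action on $\Omega$ is continuous.
\end{lemma}

\begin{proof}
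Let $\Sp(A) \subset \Omega$ be an affinoid open subset, with preimage $\Sp(B)$. Let $\Gamma_0 \subset G^0$ be an open subgroup which stabilises $\Sp(A)$ and acts continuously on $A$. As $A$ and $B$ are reduced, their topologies are defined by their supremum norms \cite[Thm.\ 6.2.4/1]{BGR}, which $\Gamma_0$ preserves. So $\Gamma_0$ acts, by $yg = y \circ g$, isometrically on the set $Y$ of $K$-algebra homomorphisms $B \to \overline{K}$ with the ultrametric
\[
\rho(y, y') = \sup_{|b| \leq 1} |y(b) - y'(b)|.
\]
Choose a surjection $K\langle T_1, \dots, T_s \rangle \to B$, and let $b_i$ be the image of $T_i$. By the open mapping theorem, there is a constant $c > 0$ such that every $b$ with $|b| \leq 1$ lifts to a series of Gauss norm at most $c$. Therefore
\begin{equation}\label{eqn:lipschitz}
\rho(y, y') \leq c \max_i |y(b_i) - y'(b_i)|.
\end{equation}
Choose also monic polynomials $P_i \in A[T]$, of a common degree $e \geq 1$, with $P_i(b_i) = 0$.

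Let $\delta > 0$. Since $\Gamma_0$ acts continuously on the coefficients of the $P_i$, and $|gb_i| \leq 1$, there is an open subgroup $\Gamma_1 \subset \Gamma_0$ such that
\[
|P_i(gb_i)| = |(P_i - gP_i)(gb_i)| \leq \delta^e \qquad (g \in \Gamma_1,\ 1 \leq i \leq s).
\]
Fix $y \in Y$. For every $g \in \Gamma_1$, the value $(yg)(b_i)$ then lies within $\delta$ of one of the $e$ roots of $y(P_i) \in \overline{K}[T]$. By \eqref{eqn:lipschitz}, the orbit $y\Gamma_1$ meets at most $e^s$ closed balls of radius $c\delta$. The group $\Gamma_1$ permutes these balls, so with $N = (e^s)!$ we have $\rho(yg^N, y) \leq c\delta$ for all $g \in \Gamma_1$. As $y$ was arbitrary,
\[
|g^N b - b| \leq c\delta \qquad (g \in \Gamma_1,\ |b| \leq 1).
\]
The $N$-th powers in the $p$-adic Lie group $\Gamma_1$ form a neighbourhood of $1$. Thus $gb \to b$ as $g \to 1$, uniformly for $|b| \leq 1$. Since $\Gamma_0$ acts by linear isometries, $\Gamma_0 \times B \to B$ is continuous.
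\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} K.~Ardakov and S.~J.~Wadsley, \emph{Equivariant line bundles with connection on the $p$-adic upper half plane}, arXiv:2309.05462.

\bibitem{BOS} I.~Biswas and P.~O'Sullivan, \emph{\'Etale triviality of finite equivariant vector bundles}, arXiv:2103.06491.

\bibitem{BGR} S.~Bosch, U.~G\"untzer and R.~Remmert, \emph{Non-Archimedean analysis}, Grundlehren Math. Wiss. 261, Springer, 1984.

\bibitem{DRI} V.~G.~Drinfeld, \emph{Coverings of $p$-adic symmetric regions}, Funct. Anal. Appl. \textbf{10} (1976), 107--115.

\bibitem{EH} H.~Esnault and P.~H.~Hai, \emph{The fundamental groupoid scheme and applications}, Ann. Inst. Fourier \textbf{58} (2008), 2381--2412.

\bibitem{FAL} G.~Faltings, \emph{A relation between two moduli spaces studied by V.~G.~Drinfeld}, Contemp. Math. \textbf{300} (2002), 115--129.

\bibitem{FGL} L.~Fargues, A.~Genestier and V.~Lafforgue, \emph{L'isomorphisme entre les tours de Lubin-Tate et de Drinfeld}, Progr. Math. 262, Birkh\"auser, 2008.

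\bibitem{FON} J.-M.~Fontaine, \emph{Repr\'esentations $p$-adiques semi-stables}, Ast\'erisque \textbf{223} (1994), 113--184.

\bibitem{SGA} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem{HG} M.~J.~Hopkins and B.~H.~Gross, \emph{Equivariant vector bundles on the Lubin-Tate moduli space}, Contemp. Math. \textbf{158} (1994), 23--88.

\bibitem{KATZ} N.~M.~Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES \textbf{39} (1970), 175--232.

\bibitem{KOH} J.~Kohlhaase, \emph{Lubin-Tate and Drinfeld bundles}, Tohoku Math. J. \textbf{63} (2011), 217--254.

\bibitem{NORI} M.~V.~Nori, \emph{On the representations of the fundamental group}, Compositio Math. \textbf{33} (1976), 29--41.

\bibitem{PS} M.~van der Put and M.~F.~Singer, \emph{Galois theory of linear differential equations}, Grundlehren Math. Wiss. 328, Springer, 2003.

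\bibitem{RZ} M.~Rapoport and Th.~Zink, \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Stud. 141, Princeton University Press, 1996.

\bibitem{ECD} P.~Scholze, \emph{\'Etale cohomology of diamonds}, arXiv:1709.07343.

\bibitem{SCH} P.~Scholze, \emph{On the $p$-adic cohomology of the Lubin-Tate tower}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{51} (2018), 811--863.

\bibitem{SW} P.~Scholze and J.~Weinstein, \emph{Moduli of $p$-divisible groups}, Camb. J. Math. \textbf{1} (2013), 145--237.

\bibitem{BERK} P.~Scholze and J.~Weinstein, \emph{Berkeley lectures on $p$-adic geometry}, Ann. of Math. Stud. 207, Princeton University Press, 2020.

\bibitem{TAY} J.~Taylor, \emph{Equivariant vector bundles with connection on Drinfeld symmetric spaces}, arXiv:2406.14543.

\bibitem{TAY2} J.~Taylor, \emph{The categories of Lubin-Tate and Drinfeld bundles}, arXiv:2503.24221.

\end{thebibliography}

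\end{document}
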